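\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}

\title{\textbf{Clustering and Path Lengths in Log-Concave\\ Latent Variable Network Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Latent Variable Models for networks in which the latent variables are Gaussian and the connection probability is log-concave. The class contains the Latent Position Models with logistic, probit, Gaussian or threshold link, in any norm, with or without Gaussian sociality effects. The dimension and the connection function may change arbitrarily with the number of nodes $n$. We prove that no sparse model of this class is both clustered and a small world, and that none has power-law degrees. If a positive fraction of pairs of nodes are within $n^{o(1)}$ steps, the clustering coefficient is at most $n^{-1/4+o(1)}$. If the clustering coefficient does not vanish, typical path lengths are at least $n^{1/m-o(1)}$, where $m$ is an explicit function of the mean and variance of the degrees. The Gaussian Latent Position Model attains this exponent. We also prove that, contrary to what simulations had suggested, the Gaussian Latent Position Model with Random Effects is never a sparse clustered small world.
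\end{abstract}

\section{Introduction}
Networks record which pairs of actors in a population are related. Large social networks are sparse, and they usually show three further features: many triangles, short paths between most pairs of actors (Watts and Strogatz 1998), and a degree distribution with a long right tail.

One of the main statistical tools for such data is the Latent Position Model (LPM) of Hoff, Raftery and Handcock (2002). Each actor has an unobserved Gaussian position, and ties become less likely as distance increases. Variants use other distances or links (Gollini and Murphy 2016), or add sociality effects (Krivitsky et al.\ 2009). They are all Latent Variable Models (LVMs), meaning that edges are independent given independent nodal variables.

Rastelli, Friel and Raftery (2016) asked which features of large networks these models can represent. They introduced the Gaussian LPM, showed that its clustering coefficient can have a positive limit, and gave numerical evidence that it has neither heavy tails nor short paths. They proposed a version with random effects (LPMRE) as a remedy, supported it by simulation, and left its analysis open.

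This raises a natural question. A statistician whose LPM fits badly will add dimensions, or change the covariance, the metric or the link, or include sociality effects. Can any combination of these choices produce a clustered small world?

Existing results treat particular geometries. For a fixed link in a fixed dimension, path lengths are governed by the tail of the edge lengths (Berger 2004; Biskup 2004; L\"uchtrath 2024), and Bogu\~n\'a et al.\ (2020) identify the range of links that give clustered small worlds. Clustering decays exponentially with the dimension for Euclidean threshold graphs (Dall and Christensen 2002), and for weighted threshold graphs on the torus with an $L_p$ norm and dimension $o(\log n)$ (Friedrich et al.\ 2023). Krioukov (2016) argues from maximum entropy that clustering implies geometry. Seshadhri et al.\ (2020) prove that low-rank inner product models cannot be sparse and rich in triangles, and point out that distance models may escape their theorem.

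In this paper we show that the answer to the question is no. We consider every LVM with Gaussian latent variables and a log-concave connection function. We assume no distance, no translation invariance, no smoothness and no bound on the dimension.

Our first result is that clustering forces a low-dimensional geometry on any sparse model of this kind. There must be a bounded number of \emph{linear} functions of the latent variable that together confine the neighbours of a node to a region containing about $n^{o(1)}$ nodes. The proof combines the Gaussian correlation inequality (Royen 2014) with the inequality of Ehrhard (1983).

One consequence is a sharp relation between degrees, clustering and path lengths. Let $H$ be the second factorial moment of the degree divided by its squared mean. In a clustered model, typical path lengths are at least $n^{1/m-o(1)}$ with $m\le 2\log H/\log(4/3)$. For a fixed isotropic LPM a polynomial lower bound is elementary. The point here is that no choice of dimension or kernel avoids it, and that the exponent can be read from the degrees.

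The LPMRE is not log-concave, and we treat it by a separate argument. The conclusion is the same, whatever the law of the random effects.

Section~\ref{sec:models} defines the models and Section~\ref{sec:theory} states the structural results. Section~\ref{sec:realised} derives the main theorem on path lengths. Section~\ref{sec:re} deals with the LPMRE, and Section~\ref{sec:concl} lists what remains open. Proofs are collected in the Appendix.

\section{Log-Concave Latent Variable Network Models}\label{sec:models}
\subsection{Notation and model assumptions}
We consider sequences of models indexed by the number of nodes $n$. Every ingredient of a model may depend on $n$, and we leave this out of the notation.

\paragraph{A1.} The nodes $1,\dots,n$ carry independent and identically distributed latent variables $Z_1,\dots,Z_n$. Given these, each pair $\{i,j\}$ is joined independently with probability $r(Z_i,Z_j)$, where $r$ is a symmetric measurable function with values in $[0,1]$.

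\medskip
Write $\mu$ for the law of $Z_1$, and set
\[
\theta(y)=\int r(x,y)\,\mu(dx),\qquad \rho=\int\theta\,d\mu,\qquad I_1=r,\qquad I_{k+1}(x,y)=\int I_k(x,z)r(z,y)\,\mu(dz).
\]
The degree $D$ of a node has mean $\bar k=(n-1)\rho$. The \emph{heterogeneity index} and the \emph{clustering coefficient} are
\[
H=\frac{\int\theta^2d\mu}{\rho^2}=\frac{n-1}{n-2}\cdot\frac{\E[D(D-1)]}{\bar k^2}\ge1,
\qquad
\C=\frac{\iint r\,I_2\,d\mu\,d\mu}{\int\theta^2d\mu}.
\]
As in Rastelli et al.\ (2016), $\C$ is the probability that a two-step path is closed. We write $L$ for the geodesic distance between nodes $1$ and $2$, with $L=\infty$ if they are not connected.

\paragraph{A2.} The latent variables are Gaussian vectors. After an affine change of coordinates, $\mu$ is the standard Gaussian measure on $\R^d$, where $d$ is arbitrary.

\paragraph{A3.} The function $r$ is log-concave on $\R^{2d}$.

\paragraph{A4.} There is a constant $\kappa$ such that $\bar k\le\kappa$ and $\Pr(D\ge1)\ge1/\kappa$ for all large $n$.

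\medskip
Assumption \textbf{A4} says that the network is sparse and that a positive fraction of its nodes have a tie. It implies that $\rho$ is of order $1/n$. The letters $K$ and $c$ denote positive constants that depend only on $\kappa$ and may change from line to line.

\begin{definition}[Small world]
A model is a \emph{small world} if $\liminf_n\Pr(L\le k_n)>0$ for some sequence $k_n=n^{o(1)}$.
\end{definition}

This requirement is deliberately weak. It holds whenever there is a giant component with logarithmic or polylogarithmic average path length. It also implies the second half of \textbf{A4}.

The LPMRE is obtained by replacing \textbf{A2} and \textbf{A3} with the following assumption.

\paragraph{A5.} The latent variable is a pair $(z,\varphi)$, where $z\sim N(0,\gamma I_d)$ and the random effect $\varphi>0$ is independent of $z$. For some $\tau\in(0,1]$,
\[
r\big((z,\varphi),(z',\varphi')\big)=\tau\exp\Big\{-\frac{|z-z'|^2}{2(\varphi+\varphi')^2}\Big\}.
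\]
Rastelli et al.\ (2016) take $\varphi$ to be Inverse Gamma. We allow any law.

\subsection{Motivation for the log-concavity assumption}
The logistic and normal distribution functions are increasing and log-concave, and norms are convex. Hence the standard distance models satisfy \textbf{A3}, as do all products of their connection functions. Table~\ref{tab:models} gives examples. Gaussian sociality effects and Gaussian covariates are simply further coordinates of the latent vector.

\begin{table}[htb]
\centering\footnotesize
\caption{Some models satisfying \textbf{A1}--\textbf{A3}. The norm $\|\cdot\|$ and the covariance of the latent vector are arbitrary, and $F$ is the logistic or the normal distribution function.}\label{tab:models}
\begin{tabular}{ll}\toprule
Model & Connection probability\\ \midrule
Distance model (Hoff et al.\ 2002) & $F(\alpha-\|z-z'\|)$\\
Squared distance model (Gollini and Murphy 2016) & $F(\alpha-\|z-z'\|^2)$\\
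Sociality model (Krivitsky et al.\ 2009, one cluster) & $F(\alpha+\delta+\delta'-\|z-z'\|)$\\
Gaussian LPM (Rastelli et al.\ 2016) & $\tau\exp\{-|z-z'|^2/(2\varphi)\}$\\
Random geometric graph & $\mathbf 1\{\|z-z'\|\le1\}$\\ \bottomrule
\end{tabular}
\end{table}

\section{Theoretical results}\label{sec:theory}
Assumptions \textbf{A1}--\textbf{A4} hold throughout this section.

\subsection{Properties of the degrees}
\begin{theorem}\label{thm:deg}
For all $s\ge0$ and $k\ge1$,
\begin{equation}\label{eq:tail}
\mu(\theta\ge\rho e^{s})\le Ke^{-cs^2},\qquad \Pr(D\ge k)\le Ke^{-c(\log k)^2}.
\end{equation}
In particular every moment of $\theta/\rho$ is bounded, $H\le K$, and no limiting degree distribution has a power-law tail.
\end{theorem}
The proof is in Appendix~\ref{app:deg}.

\subsection{Homophily}
Let $(X,Y)$ be the latent variables at the two ends of a typical edge. Their law is
\[
\pi(dx,dy)=\rho^{-1}r(x,y)\,\mu(dx)\mu(dy).
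\]
Put $A=\Cov(X)$ and $B=\Cov(X,Y)$, both symmetric matrices. Choose $u_1,\dots,u_d$ with $Bu_i=a_iAu_i$ and $u_i^tAu_j=\delta_{ij}$, ordered so that $|a_1|\ge|a_2|\ge\cdots$. We call the affine functions $\chi_i(x)=u_i\cdot(x-\E X)$ the \emph{canonical traits}. Thus $a_i$ is the correlation of the $i$th trait across an edge. Define
\[
\sigma_i=\sqrt{1-a_i^2},\qquad V=\prod_{i=1}^d\frac1{\sigma_i},\qquad q=\#\{i:\sigma_i\le1/2\}.
\]
A node determines the $i$th trait of its neighbours to within about $\sigma_i$. So $V$ counts the regions of the latent space that linear homophily can tell apart.

\begin{proposition}\label{prop:traits}
\emph{(i)} We have $\sum_ia_i^2\le K$, $q\le K$, $\sigma_1\cdots\sigma_q\le K/V$ and $V\le1/\rho$.

\emph{(ii)} If $j$ is fixed and $\sigma_j\to0$ along a subsequence, then $(4/3)^{j/2}\le\limsup_nH$.
\end{proposition}
The proof is in Appendix~\ref{app:traits}. Part (ii) says that each strongly correlated trait multiplies the lower bound on $H$ by $2/\sqrt3$.

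\subsection{Clustering coefficient}
The number $V$ depends only on the second moments of $\pi$. The central result of the paper is that it nevertheless controls the short cycles.

\begin{theorem}\label{thm:clust}
Suppose that $V=n^{\beta+o(1)}$ with $0\le\beta<1$. Then the expected number of $6$-cycles in the whole network is at most $n^{2\sqrt\beta-\beta+o(1)}$, and
\[
\C\le n^{-(1-\sqrt\beta)^2/4+o(1)}.
\]
\end{theorem}

The main step is to show that four-step paths spread out as widely as $V$ allows.

\begin{proposition}\label{prop:key}
Let $\eta=\exp\{-K\sqrt{\log n}\,\log\log n\}$. For $K$ large enough and all large $n$,
\[
\Pr\big(I_4(Z_1,Z_2)\ge\eta V\rho^4\big)\ge\eta/V.
\]
\end{proposition}
Proposition~\ref{prop:key} is proved in Appendix~\ref{app:key}, and Theorem~\ref{thm:clust} in Appendix~\ref{app:clust}.

\begin{remark}
The argument runs as follows. By the Gaussian correlation inequality, two log-concave neighbourhoods with little overlap are separated by a hyperplane. Many such neighbourhoods would therefore lie in disjoint convex sets. But a convex set containing a two-step neighbourhood cannot be small, since otherwise midpoints of latent positions would have degrees too large for Theorem~\ref{thm:deg}. So the sets do not fit into the space. Ehrhard's inequality then turns this lower bound on $I_4$ into an upper bound.
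\end{remark}

\subsection{Connectivity properties}
\begin{proposition}\label{prop:paths}
For all $k\ge1$ and $0\le j\le q$,
\[
\Pr(L\le k)\le K(k\log n)^j\,\sigma_1\cdots\sigma_j.
\]
\end{proposition}
The proof is in Appendix~\ref{app:paths}.

\section{Properties of realised networks}\label{sec:realised}
We now eliminate the latent quantities from the results of the previous section.

\subsection{Path lengths}
\begin{theorem}\label{thm:main}
Under \textbf{A1}--\textbf{A4}, let
\[
m=\left\lfloor\frac{2\log(\limsup_nH)}{\log(4/3)}\right\rfloor<\infty.
\]
\begin{itemize}
\item[(a)] If $\C=n^{-o(1)}$, then $m\ge1$ and, uniformly in $k\ge1$,
\[
\Pr(L\le k)\le k^m\,n^{-1+o(1)}.
\]
In particular $\Pr(L\le n^{1/m-\varepsilon})\to0$ for every $\varepsilon>0$.
\item[(b)] If $\liminf_n\Pr(L\le n^{\lambda+o(1)})>0$ for some $\lambda\ge0$ with $m\lambda<1$, then
\[
\C\le n^{-(1-\sqrt{m\lambda})^2/4+o(1)}.
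\]
\end{itemize}
\end{theorem}
The proof is in Appendix~\ref{app:main}. Part (a) says that a clustered network has polynomial growth: on average, at most $k^mn^{o(1)}$ nodes lie within $k$ steps of a given node. The case $\lambda=0$ of part (b) answers the question in the Introduction.

\begin{corollary}\label{cor:nogo}
Under \textbf{A1}--\textbf{A3}, a small world with bounded average degree has $\C\le n^{-1/4+o(1)}$, and its expected number of $6$-cycles is at most $n^{o(1)}$.
\end{corollary}

\begin{remark}
The local clustering coefficient of a node is at most the number of triangles containing it, and this number has mean at most $K\C$. So Corollary~\ref{cor:nogo} also applies to the expected average local clustering coefficient.
\end{remark}

\subsection{Extremality of the Gaussian LPM}
Consider the Gaussian LPM with $d\ge2$, $\tau$ and $\bar k$ fixed. The formulas of Rastelli et al.\ (2016) give $\varphi/\gamma\asymp n^{-2/d}$, $\C\to\tau3^{-d/2}$ and
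\[
H=\left\{\frac{(2\gamma+\varphi)^2}{(\gamma+\varphi)(3\gamma+\varphi)}\right\}^{d/2}\longrightarrow(4/3)^{d/2}.
\]
Hence $m=d$. When $\bar k$ is large, a positive fraction of pairs are at distance $O(n^{1/d})$, by the standard comparison of boxes of side $\sqrt\varphi$ with supercritical percolation (Antal and Pisztora 1996). So the exponent $1/m$ in Theorem~\ref{thm:main}(a) is attained for every $m\ge2$. Among clustered log-concave models with the same limiting heterogeneity, none has a smaller path length exponent than the Gaussian LPM.

\subsection{What the degrees reveal}
The mean and variance of the degrees already restrict the global structure of a fitted model. If $\limsup H<(4/3)^{3/2}\approx1.54$, a clustered model has typical path lengths at least $n^{1/2-o(1)}$, however many latent dimensions it uses. If $\limsup H<2/\sqrt3\approx1.15$, then $V$ is bounded by Proposition~\ref{prop:traits}, and $\C\le n^{-1/4+o(1)}$ by Theorem~\ref{thm:clust}. In particular, asymptotically Poisson degrees rule out clustering.

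\section{Limitations of random effects models}\label{sec:re}
Heavy-tailed random effects fall outside Theorem~\ref{thm:deg}, and the LPMRE does produce hubs. It does not follow that the hubs shorten paths enough.

\begin{theorem}\label{thm:re}
Under \textbf{A1} and \textbf{A5}, let $d$, $\gamma$, $\tau$ and the law of $\varphi$ depend on $n$ in any way. Suppose that $\bar k$ is bounded and $\liminf_n\C>0$. Then $d$ is bounded, and
\[
\Pr\big(L\le n^{1/(6d)}\big)\longrightarrow0.
\]
\end{theorem}
The proof is in Appendix~\ref{app:re}. For related models with a fixed dimension, a fixed law of the effects and a stationary point process, L\"uchtrath (2024) proves linear lower bounds on distances under conditions on the tails.

\begin{remark}
It is easy to see why simulations suggest otherwise. The scaling $\gamma\propto n$ used by Rastelli et al.\ (2016) corresponds to $d=2$. With Inverse Gamma effects of shape $\beta_0>2$, the longest edge has length $n^{1/\beta_0+o(1)}$, so typical paths need at least $n^{1/2-1/\beta_0-o(1)}$ steps. At a fixed mean, a large variance means that $\beta_0$ is close to $2$. The exponent is then positive but very small.
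\end{remark}

\section{Conclusions}\label{sec:concl}
We have shown that sparse networks generated from Gaussian latent variables and a log-concave connection function have light-tailed degrees, and cannot be both clustered and small worlds. Their triangles come from a bounded number of linear traits, and the same traits make paths long. Extra dimensions, other norms, other log-concave links and Gaussian sociality effects do not change this. The random effects of the LPMRE can make the tails heavy, but they do not give a clustered small world.

A model for large social networks therefore needs a different ingredient. Known examples are a small uniform probability of long ties, as in Watts and Strogatz (1998), a polynomially decaying link (Bogu\~n\'a et al.\ 2020), and heavy-tailed multiplicative effects (Krioukov et al.\ 2010; Bringmann, Keusch and Lengler 2019).

Three questions remain open. First, the bound on $6$-cycles in Corollary~\ref{cor:nogo} has the optimal exponent, but we do not claim this for the bound on $\C$. We expect $\C\le Vn^{-1+o(1)}$. Second, our proof uses the Gaussian law in an essential way, and it does not cover general log-concave latent laws or the mixtures of Handcock, Raftery and Tantrum (2007). Third, we have bounded path lengths from below only, and we have not characterised the unclustered models that are small worlds.

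\appendix
\section{Appendix: proofs}
We write $\ell=\log n$ and take $n$ large. When no confusion can arise, $\mu$ also denotes the standard Gaussian measure in other dimensions. We write $\Phi$ for the normal distribution function, $\|\cdot\|_2$ for the Hilbert--Schmidt norm of a matrix, and $\KL$ for relative entropy.

\subsection{Preliminary results}
We use the following known facts.

\paragraph{F1} (Pr\'ekopa 1973). Marginals of log-concave functions are log-concave. The Pr\'ekopa--Leindler inequality for $\mu$ reads as follows. If $f,g,h\ge0$ and $h(\frac{x+x'}2)\ge e^{-|x-x'|^2/8}\sqrt{f(x)g(x')}$ for all $x,x'$, then $\int h\,d\mu\ge(\int f\,d\mu\int g\,d\mu)^{1/2}$.

\paragraph{F2} (Ehrhard 1983). For convex sets $U,U'$ and $0<t<1$,
\[
\Phi^{-1}\big(\mu(tU+(1-t)U')\big)\ge t\,\Phi^{-1}(\mu(U))+(1-t)\,\Phi^{-1}(\mu(U')).
\]

\paragraph{F3} (Royen 2014). If $f$ and $g$ are even and log-concave, then $\int fg\,d\mu\ge\int f\,d\mu\int g\,d\mu$. This is the inequality for symmetric convex sets, integrated over level sets.

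\paragraph{F4} (Brascamp and Lieb 1976). Under a law with a log-concave density with respect to $\mu$, every $1$-Lipschitz function has variance at most $1$. In particular the covariance matrix is at most $I$.

\paragraph{F5} (Lov\'asz and Vempala 2007, Section 5). A real log-concave variable $S$ with standard deviation $s$ has density at most $1/s$, and satisfies $\Pr(S\ge\E S)\ge1/e$ and $\Pr(|S-\E S|>ts)\le e^{1-t}$. A log-concave density on $\R^k$ with covariance $\Sigma$ is at most $(256k)^k(\det\Sigma)^{-1/2}$.

\paragraph{F6} (Gaussian laws maximise entropy). If $\nu$ has mean $b$ and covariance $\Sigma$, then $2\KL(\nu\|\mu)\ge|b|^2+\tr(\Sigma-I)-\log\det\Sigma$.

\medskip
The first lemma rests on a standard consequence of \textbf{F2}, used for example by Paouris and Valettas (2018).

\begin{lemma}\label{lem:ehr}
Let $f$ be log-concave with $\int f\,d\mu=1$, and suppose that $\mu(f\ge e^{s_0})\ge e^{-p}$. Let $s\ge s_1>s_0$ with $s_1\ge1$, and put
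\[
w=\sqrt{2p}+\frac{s-s_0}{s_1-s_0}\big(\sqrt{2s_1}-2-\sqrt{2p}\big).
\]
If $w\ge0$, then $\mu(f\ge e^s)\le e^{-w^2/2}$.
\end{lemma}
\begin{proof}
By \textbf{F2}, the function $\psi(s)=-\Phi^{-1}(\mu(f\ge e^s))$ is convex. For $t\ge0$ we have $e^{-(t+2)^2/2}\le\Phi(-t)\le e^{-t^2/2}$. Thus the hypothesis gives $\psi(s_0)\le\sqrt{2p}$, and Markov's inequality gives $\psi(s_1)\ge\sqrt{2s_1}-2$. By convexity, $\psi(s)\ge w$.
\end{proof}

The second lemma is a convenient form of the correlation inequality for non-symmetric functions. We claim no novelty for it, since it can be deduced from the inequalities of Nakamura and Tsuji (2025) and Courtade (2026). We derive it from \textbf{F3} by the classical doubling argument.

\begin{lemma}\label{lem:gci}
Let $\mu_0$ be a nondegenerate Gaussian measure, and let $f,g$ be log-concave with positive integrals. Then
\[
\int fg\,d\mu_0\ge\inf_{\xi}\int fe^{\xi\cdot x}d\mu_0\int ge^{-\xi\cdot x}d\mu_0.
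\]
In particular, if $f\mu_0$ and $g\mu_0$ are probability measures, then:
\begin{itemize}
\item[(i)] if they have the same mean, $\int fg\,d\mu_0\ge1$;
\item[(ii)] if $\int fg\,d\mu_0<\varepsilon^2<1$, some hyperplane has $f\mu_0$-mass at least $1-\varepsilon$ on one side and $g\mu_0$-mass at least $1-\varepsilon$ on the other.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $\mu_0=\mu$ and that $f,g$ are probability densities. Let $X_i\sim f\mu$ and $X_i'\sim g\mu$ be independent, and put $W_i=X_i-X_i'$. Let $f_N$ be the $\mu$-density of $N^{-1/2}\sum_{i\le N}X_i$, and define $g_N$ likewise. Then
\[
f_2(x)=\int f\Big(\frac{x+y}{\sqrt2}\Big)f\Big(\frac{x-y}{\sqrt2}\Big)\,\mu(dy)
\]
is log-concave, and for each $x$ the integrand is even and log-concave in $y$. Rotation invariance of $\mu\otimes\mu$ and \textbf{F3} give $(\int fg\,d\mu)^2\ge\int f_2g_2\,d\mu$. By iteration, $(\int fg\,d\mu)^N\ge\int f_Ng_N\,d\mu$ whenever $N$ is a power of $2$. The Lebesgue density of $\mu$ is at most $1$, so the right side is at least the density of $W_1+\dots+W_N$ at $0$.

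If $0$ is not interior to the convex support of $W_1$, then $\inf_\xi\E e^{\xi\cdot W_1}=0$ and there is nothing to prove. Otherwise the infimum is attained at some $\xi$, and tilting by $e^{\xi\cdot w}$ centres $W_1$. The density of the sum at $0$ equals $(\E e^{\xi\cdot W_1})^N$ times the density of the tilted sum at $0$. The latter is of order $N^{-d/2}$, by the local central limit theorem for bounded densities. Taking $N$th roots and letting $N\to\infty$ proves the inequality.

Part (i) follows from Jensen's inequality. For (ii), choose $\xi$ with $\E e^{\xi\cdot W_1}<\varepsilon^2$. Choose $t$ with $\E e^{\xi\cdot X_1-t}=\E e^{t-\xi\cdot X_1'}$, so that both are less than $\varepsilon$, and apply Markov's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:deg}}\label{app:deg}
By \textbf{A4}, $1/\kappa\le\int\min\{1,(n-1)\theta\}\,d\mu$ and $n-1\le\kappa/\rho$. Hence
\begin{equation}\label{eq:bulk}
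\mu\big(\theta\ge\rho/(2\kappa^2)\big)\ge1/(2\kappa).
\end{equation}
The function $\theta/\rho$ is log-concave by \textbf{F1}. Apply Lemma~\ref{lem:ehr} to it with $s_0=-\log(2\kappa^2)$, $p=\log(2\kappa)$ and $\sqrt{2s_1}=\sqrt{2p}+3$. Then $w\ge cs$ for $s\ge s_1$, which gives the first bound in \eqref{eq:tail}. Given the latent variable of a node, its degree is binomial with mean at most $\kappa\theta/\rho$. So
\[
\Pr(D\ge k)\le\mu\big(\kappa\theta/\rho>\sqrt k\big)+(e/\sqrt k)^k,
\]
which gives the second bound. \qed

\subsection{Proof of Proposition~\ref{prop:traits}}\label{app:traits}
\paragraph{(i)} The law of $X$ has $\mu$-density $\theta/\rho$. By Jensen's inequality its relative entropy is at most $\log H\le K$. By \textbf{F4}, $A\preceq I$. Then \textbf{F6} gives
\begin{equation}\label{eq:A}
|\E X|\le K,\qquad cI\preceq A\preceq I,\qquad\|I-A\|_2\le K.
\end{equation}
Applying \textbf{F4} to $\pi$ shows that $I-A-B$ and $I-A+B$ are positive semidefinite. The trace of their product is therefore nonnegative, which says that $\|B\|_2\le\|I-A\|_2$. The $a_i$ are the eigenvalues of $A^{-1/2}BA^{-1/2}$, so $\sum a_i^2\le K$ and $q\le K$.

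For $i>q$ we have $\log(1/\sigma_i)\le Ka_i^2$, so $\sigma_1\cdots\sigma_q\le K/V$. Finally, $\Cov(\pi)$ has trace $2\tr A$ and determinant $(\det A)^2V^{-2}$. Since $r\le1$, \textbf{F6} gives
\[
\log(1/\rho)\ge\KL(\pi\|\mu\otimes\mu)\ge\log V+\tr(A-I)-\log\det A\ge\log V.
\]

We record three consequences. By \eqref{eq:A}, the Gram matrix of $u_1,\dots,u_j$ lies between $I$ and $KI$. Hence
\begin{equation}\label{eq:dens}
\text{under $\mu$, the vector $(\chi_1,\dots,\chi_j)$ has Lebesgue density at most $1$.}
\end{equation}
For $i\le q$, let $e_i$ be the sign of $a_i$. The variable $\chi_i(X)-e_i\chi_i(Y)$ is log-concave and centred, with variance $2-2|a_i|\le2\sigma_i^2$. By \textbf{F5},
\begin{equation}\label{eq:step}
\pi\big(|\chi_i(X)-e_i\chi_i(Y)|>10\ell\sigma_i\text{ for some }i\le q\big)\le Kn^{-7}.
\end{equation}
Lastly, let $\Gamma=A-BA^{-1}B$, so that $u^t\Gamma u=\min_\xi\Var(u\cdot X+\xi\cdot Y)$. The matrix $A^{-1/2}\Gamma A^{-1/2}$ has eigenvalues $\sigma_i^2\le1$. By interlacing and \eqref{eq:A}, the compression $\Gamma_E$ of $\Gamma$ to any subspace $E$ of dimension $k$ satisfies
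\begin{equation}\label{eq:det}
\det\Gamma_E\ge c^kV^{-2}.
\end{equation}

\paragraph{(ii)} Identify the span of $u_1,\dots,u_j$ isometrically with $\R^j$, and let $\hat X,\hat Y$ be the projections of $X,Y$ on it. Define the matrix $J$ by $u_i\cdot Jx=e_i\,u_i\cdot x$ for $i\le j$. Then $J$ is bounded, $J^2=I$, and
\[
\E\big|\hat Y-\E\hat Y-J(\hat X-\E\hat X)\big|^2\le2\sum_{i\le j}\sigma_i^2\longrightarrow0.
\]
Pass to a further subsequence along which $J$ converges, and $(\hat X,\hat Y)$ converges in law to $(X_*,Y_*)$. We keep the letter $J$ for the limit. Then $Y_*-JX_*$ is constant, and $X_*$ has a nonsingular covariance by \eqref{eq:A} and \textbf{F5}.

The law of $(\hat X,\hat Y)$ is a log-concave measure multiplied by $e^{-(|x|^2+|y|^2)/2}$. Log-concavity of measures is preserved by weak limits, and a log-concave measure has a log-concave density on its affine hull (Borell 1974). We apply this on large balls, after removing the Gaussian factor. It follows that $X_*$ has a log-concave density with respect to $\mu_0=N(\E X_*,(I+J^tJ)^{-1})$.

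Let $g(x)=\exp\{-|J(x-\E X_*)|^2/2\}$. Lemma~\ref{lem:gci}(i) gives
\[
\E g(X_*)\ge\int g\,d\mu_0=\left\{\frac{\det(I+J^tJ)}{\det(I+2J^tJ)}\right\}^{1/2}.
\]
On the other hand, the Cauchy--Schwarz inequality gives $(\E g(\hat X))^2\le H\int g^2d\mu\le H\det(I+2J^tJ)^{-1/2}$. Let $e^{s_1},\dots,e^{s_j}$ be the eigenvalues of $J^tJ$. We obtain
\[
\log\limsup H\ge\sum_{i\le j}h(s_i),\qquad h(s)=\log(1+e^s)-\tfrac12\log(1+2e^s).
\]
Here $h''(s)=e^s\{(1+e^s)^{-2}-(1+2e^s)^{-2}\}>0$, and $\sum s_i=0$ because $J^2=I$. So the sum is at least $jh(0)=\frac j2\log\frac43$. \qed

\subsection{Proof of Proposition~\ref{prop:key}}\label{app:key}
\subsubsection{Two-step paths}
Let $(Z,Y,X)$ have the law $\pi_2$ of a typical two-step path, with $\mu$-density $r(z,y)r(y,x)/(H\rho^2)$. Put $\theta_2(z)=\int I_2(z,x)\,\mu(dx)$. Then $Z$ has $\mu$-density $\theta_2/(H\rho^2)$. Given $Z=z$, the variable $X$ has law
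\[
\nu_z=f_z\mu,\qquad f_z=I_2(z,\cdot)/\theta_2(z),
\]
and $f_z$ is log-concave. By the inequalities of Cauchy--Schwarz and Young, and Theorem~\ref{thm:deg},
\begin{equation}\label{eq:t4}
\rho^4\le\iint I_4\,d\mu\,d\mu=\int\theta_2^2\,d\mu\le\iint r(z,y)\,\theta(z)\,\theta(y)^2\,\mu(dz)\mu(dy)\le\int\theta^4d\mu\le K\rho^4.
\end{equation}
Hence $\pi_2(Z\in U)\le K\mu(U)^{1/2}$ for every set $U$. Each edge of the path has density $\theta(y)/(H\rho)$ with respect to $\pi$, and this density is bounded in $L^2(\pi)$. So, by \eqref{eq:step}, with $\pi_2$-probability $1-o(1)$ we have $|\chi_i(X)-\chi_i(Z)|\le20\ell\sigma_i$ for all $i\le q$.

Call a point $z$ \emph{good} if:
\begin{itemize}
\item $\theta_2(z)\ge\rho^2/4$;
\item $\theta(z)\le K_1\rho$, and $|\chi_i(z)|\le K_1$ for all $i\le q$;
\item $\nu_z\{x:|\chi_i(x)-\chi_i(z)|\le20\ell\sigma_i\text{ for all }i\le q\}\ge0.99$.
\end{itemize}
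If $K_1=K_1(\kappa)$ is large, these conditions fail for $Z$ with probabilities at most $1/4$, $1/4$ and $o(1)$. Therefore the set $\mathcal G$ of good points has $\mu(\mathcal G)\ge c$.

\begin{lemma}\label{lem:cov}
Under $\pi_2$, $\Cov(X-Z)\succeq c\,\Gamma$.
\end{lemma}
\begin{proof}
By scaling, it suffices to show that $\Var(u\cdot(X-Z))=1/4$ implies $u^t\Gamma u\le K$. The functions $g_\pm(y)=\rho^{-1}\int r(x,y)e^{\pm u\cdot x}\mu(dx)$ are log-concave. By \textbf{F5},
\[
\int g_+g_-\,d\mu=H\,\E_{\pi_2}e^{u\cdot(X-Z)}\le K.
\]
By Lemma~\ref{lem:gci}, there is a $\xi$ such that $S=u\cdot X+\xi\cdot Y$ satisfies $\E_\pi e^S\,\E_\pi e^{-S}\le K$. If $S'$ is an independent copy of $S$, this product equals $\E\cosh(S-S')\ge1+\Var S$. Hence $u^t\Gamma u\le\Var S\le K$.
\end{proof}

\subsubsection{Convex sets containing a two-step neighbourhood}
Let $\Delta_P(x)$ be the Euclidean distance from $x$ to $P$. Courtade (2026) calls $\int\Delta_P^2\,d\mu$ the Gaussian codimension of $P$.

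\begin{lemma}\label{lem:big}
Let $z$ be good, and let $P$ be a closed convex set with $\nu_z(P)\ge1/2$.
\begin{itemize}
\item[(i)] We have $\int\Delta_P^2\,d\mu\le K\sqrt\ell$.
\item[(ii)] If $P=\mathcal E+E^\perp$, where $\mathcal E$ is a bounded subset of a subspace $E$ of dimension $k\ge1$, then the volume of $\mathcal E$ satisfies $|\mathcal E|\ge V^{-1}(Kk)^{-k}e^{-K\sqrt\ell}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\theta_P(y)=\int_Pr(x,y)\,\mu(dx)$ and $U=\{y:\theta_P(y)\ge\rho/(16K_1)\}$. We have
\[
\int r(z,y)\,\theta_P(y)\,\mu(dy)=\theta_2(z)\,\nu_z(P)\ge\rho^2/8.
\]
The complement of $U$ contributes at most $\rho^2/16$ to this integral, and the integrand is at most $1$. So $\mu(U)\ge\rho^2/16\ge n^{-3}$.

Let $U'$ be any set with $\mu(U')\ge n^{-3}$. By \textbf{F1}, a set containing $\frac12(U+U')$ has measure at least $n^{-3}$. By \eqref{eq:tail}, there are therefore $y\in U$ and $y'\in U'$ whose midpoint $\bar y$ satisfies
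\begin{equation}\label{eq:mid}
\theta(\bar y)\le\rho\,e^{K\sqrt\ell}.
\end{equation}
We use this with two choices of $U'$.

(i) Suppose that $M\ge0$ satisfies $\mu(\Delta_P\le M)\le1/(4H)$, and let $P'=\{\Delta_P>M\}$. By the Cauchy--Schwarz inequality, $\pi(X\in P')\ge1/2$. That is, $\int\theta_{P'}\,d\mu\ge\rho/2$. So $U'=\{\theta_{P'}\ge\rho/4\}$ has measure at least $\rho/4$. Apply \textbf{F1} with
\[
f=\mathbf 1_P\,r(\cdot,y),\qquad g=\mathbf 1_{P'}\,r(\cdot,y'),\qquad h=e^{-M^2/8}\,r(\cdot,\bar y).
\]
Its hypothesis holds by \textbf{A3}, because $P$ and $P'$ are at distance at least $M$. We get $\theta(\bar y)\ge c\rho e^{M^2/8}$, and \eqref{eq:mid} gives $M^2\le K\sqrt\ell$. Hence $\mu(\Delta_P\le K\ell^{1/4})\ge c$ for a larger $K$. Since $\Delta_P$ has variance at most $1$ by \textbf{F4}, part (i) follows.

(ii) Let $p_y$ be the Lebesgue density on $E$ of the projection of the measure $r(\cdot,y)\mu$. Then $p_y(x)$ is log-concave in $(x,y)$, and $\int p_y=\theta(y)$. Under $\pi_2$, the projection of $X-Z$ on $E$ has a log-concave density, whose value at $0$ is $(H\rho^2)^{-1}\int(\int p_y^2)\,\mu(dy)$. By \textbf{F5}, Lemma~\ref{lem:cov} and \eqref{eq:det},
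\[
\int\Big(\int p_y^2\Big)\mu(dy)\le\rho^2W,\qquad W=(Kk)^kV.
\]
Let $U'$ be the set of $y'$ with $\theta(y')\ge\rho/(2\kappa^2)$ and $\int p_{y'}^2\le4\kappa\rho^2W$. By \eqref{eq:bulk} and Markov's inequality, $\mu(U')\ge1/(4\kappa)$. For $y'\in U'$, H\"older's inequality gives
\[
\int\sqrt{p_{y'}}\ge\theta(y')^{3/2}\Big(\int p_{y'}^2\Big)^{-1/2}\ge c\sqrt{\rho/W}.
\]
For $y\in U$ there is a point $x\in\mathcal E$ with $p_y(x)\ge c\rho/|\mathcal E|$. By log-concavity,
\[
\theta(\bar y)=2^{-k}\int_Ep_{\bar y}\Big(\frac{x+x'}2\Big)dx'\ge2^{-k}\sqrt{p_y(x)}\int\sqrt{p_{y'}}\ge\frac{c\,2^{-k}\rho}{\sqrt{|\mathcal E|\,W}}.
\]
Comparing with \eqref{eq:mid} proves (ii).
\end{proof}

A set $P$ as above can still have very small $\mu$-measure. The next lemma shows that it has large measure under the narrower Gaussian law $\mu_*=N(0,I/8)$.

\begin{lemma}\label{lem:dil}
If $z$ is good and $P$ is a closed convex set with $\nu_z(P)\ge0.9$, then
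\[
\mu_*(P)\ge V^{-1}e^{-K\sqrt\ell\log\ell}.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: an ellipsoid inside $P$.} Let $\nu_z$ have mean $b$ and covariance $\Sigma$, with eigenvalues $0<s_1^2\le\dots\le s_d^2\le1$. By \textbf{F5}, a halfspace containing a point $b+\Sigma^{1/2}y/10$ with $|y|\le1$ has $\nu_z$-mass at least $1/e-1/10>0.1$. It must therefore meet $P$. By the separation theorem,
\begin{equation}\label{eq:ell}
b+\Sigma^{1/2}y/10\in P\qquad\text{whenever }|y|\le1.
\end{equation}
If $b\ne0$, the halfspace $\{x:x\cdot b/|b|\ge|b|-1\}$ has $\nu_z$-mass at least $1/2$, by Cantelli's inequality. Lemma~\ref{lem:big}(i) then gives $|b|^2\le K\sqrt\ell$.

Let $k=\#\{i:s_i^2\le1/8\}$, and suppose that $k\ge1$. Let $E$ be the span of the corresponding eigenvectors. In these coordinates, put
\[
\mathcal E=\Big\{x\in E:\sum_{i\le k}(x_i-b_i)^2/s_i^2\le2k\Big\}.
\]
By Markov's inequality, $\nu_z(\mathcal E+E^\perp)\ge1/2$. The set $\mathcal E$ lies in a ball of radius $\sqrt k/2$, so the distance to $\mathcal E+E^\perp$ has $L^2(\mu)$ norm at least $\sqrt k/2$. Also $|\mathcal E|\le K^ks_1\cdots s_k$. The two parts of Lemma~\ref{lem:big} give
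\begin{equation}\label{eq:thin}
k\le K\sqrt\ell,\qquad\sum_{i\le k}\log(1/s_i)\le\log V+K\sqrt\ell\log\ell.
\end{equation}
These bounds are trivial when $k=0$.

\emph{Step 2: a map into $2P$.} Let $w=\nabla(\Delta_P^2/2)$. Then $x-w(x)$ is the point of $P$ nearest to $x$, $|w|=\Delta_P$, and $w$ is the $1$-Lipschitz gradient of a convex function. Let $\xi$ and $\zeta$ be independent with law $\mu'=N(0,I/2)$, and define $v(x)=\E w(x+\zeta)$. The map $v$ is smooth, $0\preceq\nabla v\preceq I$, and $x-v(x)\in P$ by convexity. Moreover $\nabla v(x)=2\,\E[w(x+\zeta)\zeta^t]$. The inequalities of Jensen and Bessel, with Lemma~\ref{lem:big}(i), give
\begin{equation}\label{eq:v}
\E|v(\xi)|^2\le\int\Delta_P^2\,d\mu\le K\sqrt\ell,\qquad\E\|\nabla v(\xi)\|_2^2\le2\int\Delta_P^2\,d\mu\le K\sqrt\ell.
\end{equation}
Put $R=I-\Sigma^{1/2}/(10\ell)$ and
\[
\Psi(x)=x+b-Rv(x)=\big(x-v(x)\big)+\Big(b+\frac{\Sigma^{1/2}v(x)}{10\ell}\Big).
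\]
By \eqref{eq:ell}, $\Psi(x)\in P+P=2P$ whenever $|v(x)|\le\ell$. By \eqref{eq:v}, $\Pr(\Psi(\xi)\in2P)\ge1-K\ell^{-3/2}$.

\emph{Step 3: the cost of the map.} Since $Rv$ is a strict contraction, $\Psi$ is a diffeomorphism. Let $\mathcal K$ be the relative entropy of the law of $\Psi(\xi)$ with respect to $\mu'$. A change of variables and Gaussian integration by parts give
\begin{align*}
\mathcal K&=\E\big[|\Psi(\xi)|^2-|\xi|^2-\log\det\nabla\Psi(\xi)\big]\\
&=\E|b-Rv(\xi)|^2+\E\sum_{i=1}^d\big\{-\log(1-t_i)-t_i\big\},
\end{align*}
where $t_1\ge\dots\ge t_d\ge0$ are the eigenvalues of $R^{1/2}\nabla v(\xi)R^{1/2}$. This matrix is at most $R$, so $1-t_i\ge s_i/(10\ell)$. Also $\sum t_i^2\le\|\nabla v(\xi)\|_2^2$.

For $i\le k$, the $i$th term of the sum is at most $\log(10\ell/s_i)$. For $i>k$ we have $s_i>1/3$, and we use $-\log(1-t)-t\le t^2\{1-\log(1-t)\}$ to bound the term by $t_i^2\{1+\log(30\ell)\}$. With \eqref{eq:thin} and \eqref{eq:v}, this gives
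\[
\mathcal K\le\log V+K\sqrt\ell\log\ell\le K\ell.
\]
By the data processing inequality, $\Pr(\Psi(\xi)\in2P)\log\{1/\mu'(2P)\}\le\mathcal K+\log2$. Hence $\log\{1/\mu'(2P)\}\le\mathcal K+K$. Finally, $\mu'(2P)=\mu_*(P)$.
\end{proof}

\subsubsection{The packing argument}
Partition $\R^d$ into cells $Q$, indexed by $(j_1,\dots,j_q)\in\mathbb Z^q$, and define enlarged cells $Q^+$:
\[
Q=\{j_i\le\chi_i/\sigma_i<j_i+1\text{ for all }i\le q\},\qquad Q^+=\{|\chi_i/\sigma_i-j_i|\le21\ell\text{ for all }i\le q\}.
\]
If $q=0$ there is a single cell. At most $KV$ cells meet $\mathcal G$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cells}
\sum_Q\mu(\mathcal G\cap Q)^2\ge c/V.
\end{equation}
Fix a cell $Q$, and define the window
\[
h=\exp\Big\{-\frac1{2\ell^4}\sum_{i\le q}(\chi_i/\sigma_i-j_i)^2\Big\}.
\]
Then $h\le1$ everywhere and $h\ge0.99$ on $Q^+$. By \eqref{eq:dens}, its rescaled version for $\mu_*$, and Proposition~\ref{prop:traits}(i),
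\begin{equation}\label{eq:window}
\mu_*(Q^+)\le K\ell^q/V,\qquad\int h\,d\mu\le K\ell^{2q}/V.
\end{equation}
The probability measure $\mu_Q\propto h\mu$ is Gaussian. For $z\in\mathcal G\cap Q$ we have $\nu_z(Q^+)\ge0.99$, and so $\int h\,d\nu_z\ge0.98$. The probability measure $\tilde\nu_z\propto h\nu_z$ therefore satisfies $\nu_z\ge0.98\,\tilde\nu_z$. It has a log-concave density $\tilde f_z\propto f_z$ with respect to $\mu_Q$. For $z,z'\in\mathcal G\cap Q$,
\begin{equation}\label{eq:overlap}
\int\tilde f_z\tilde f_{z'}\,d\mu_Q=\frac{\int h\,d\mu\int f_zf_{z'}h\,d\mu}{\int h\,d\nu_z\int h\,d\nu_{z'}}\le\frac{K\ell^{2q}}V\cdot\frac{I_4(z,z')}{\theta_2(z)\theta_2(z')}\le\frac{K\ell^{2q}\,I_4(z,z')}{V\rho^4}.
\end{equation}

Let $N=\lceil\exp(K_2\sqrt\ell\log\ell)\rceil$. Call $z,z'\in\mathcal G\cap Q$ \emph{separated} if the left side of \eqref{eq:overlap} is less than $(100N)^{-2}$. We claim that, for large $K_2=K_2(\kappa)$, there are no $N$ pairwise separated points.

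Suppose that $z_1,\dots,z_N$ are such points. For each pair, Lemma~\ref{lem:gci}(ii) gives a hyperplane that separates the corresponding measures $\tilde\nu$, up to mass $1/(100N)$ on each side. Let $P_i$ be the intersection of $Q^+$ with the $N-1$ closed halfspaces assigned to $z_i$. Then
\[
\nu_{z_i}(P_i)\ge0.98\times0.99-0.01>0.9.
\]
The sets $P_i$ are closed and convex, they lie in $Q^+$, and their pairwise intersections are null. Lemma~\ref{lem:dil} and \eqref{eq:window} give
\[
NV^{-1}e^{-K\sqrt\ell\log\ell}\le K\ell^q/V,
\]
where $K$ does not depend on $K_2$. This is false for large $K_2$, which proves the claim.

Now draw $N$ independent points from $\mu$ conditioned on $\mathcal G\cap Q$. Some pair is not separated, so a given pair is not separated with probability at least $N^{-2}$. By \eqref{eq:overlap}, such a pair has $I_4\ge cN^{-2}\ell^{-2q}V\rho^4$. Summing over cells and using \eqref{eq:cells}, we find that $I_4(Z_1,Z_2)$ satisfies this inequality with probability at least $cN^{-2}/V$. \qed

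\subsection{Proof of Theorem~\ref{thm:clust}}\label{app:clust}
Let $f=I_4/\iint I_4\,d\mu\,d\mu$. This is a log-concave probability density with respect to the standard Gaussian measure on $\R^{2d}$, and $f\le n^5$ by \eqref{eq:t4}. By Proposition~\ref{prop:key} and \eqref{eq:t4}, the hypothesis of Lemma~\ref{lem:ehr} holds with $s_0$ and $p$ both equal to $(\beta+o(1))\ell$.

Fix $t\in(\beta,1)$, and apply the lemma with $s_1=t\ell$ and $s=u\ell$. Uniformly in $u\in[t,5]$,
\[
\frac w{\sqrt{2\ell}}\longrightarrow\sqrt t+\frac{u-t}{\sqrt t+\sqrt\beta}\ge\frac{u+t}{2\sqrt t}.
\]
Therefore
\[
n^u\,\mu(f\ge n^u)\le n^{u-(u+t)^2/(4t)+o(1)}=n^{-(u-t)^2/(4t)+o(1)}.
\]
Let $u_0=2\sqrt t-t$. Then $u_0>t$ and $(u_0-t)^2/(4t)=1-u_0$. Summing over the $O(\ell)$ dyadic ranges of $f$ above $n^{u_0}$, we get
\[
\int_{\{f\ge n^{u_0}\}}f\,d\mu\le n^{u_0-1+o(1)}.
\]

We split the probability $\iint I_2I_4\,d\mu\,d\mu$ of a given $6$-cycle into three parts.
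\begin{itemize}
\item The set $\{f<n^{u_0}\}$ contributes at most $Kn^{u_0}\rho^4\iint I_2\,d\mu\,d\mu\le Kn^{u_0}\rho^6$.
\item The set of $(x,y)$ with $\theta(x)>\rho e^{K\sqrt\ell}$ contributes at most $n^{-7}$ if $K$ is large, by \eqref{eq:tail}.
\item On the remaining set, $I_2(x,y)\le\theta(x)\le\rho n^{o(1)}$ and $f\ge n^{u_0}$. It contributes at most $\rho^5n^{u_0-1+o(1)}$.
\end{itemize}
The total is at most $\rho^6n^{u_0+o(1)}$. Letting $t\downarrow\beta$ gives
\[
\iint I_2I_4\,d\mu\,d\mu\le\rho^6n^{2\sqrt\beta-\beta+o(1)},
\]
which is the bound on $6$-cycles.

Let $\lambda_i$ be the eigenvalues of the integral operator with kernel $r$ on $L^2(\mu)$. Then $\sum\lambda_i^2=\iint r^2\,d\mu\,d\mu\le\rho$ and $\sum\lambda_i^6=\iint I_2I_4\,d\mu\,d\mu$. By H\"older's inequality,
\[
\C=\frac{\sum\lambda_i^3}{H\rho^2}\le\frac{(\sum\lambda_i^2)^{3/4}(\sum\lambda_i^6)^{1/4}}{\rho^2}\le\big(\rho\,n^{2\sqrt\beta-\beta+o(1)}\big)^{1/4}=n^{-(1-\sqrt\beta)^2/4+o(1)}.\qquad\qed
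\]

\subsection{Proof of Proposition~\ref{prop:paths}}\label{app:paths}
By \eqref{eq:step}, the expected number of edges along which some $|\chi_i|$ with $i\le q$ changes by more than $10\ell\sigma_i$ is at most $n^2\rho\cdot Kn^{-7}\le Kn^{-6}$. If there is no such edge and $L\le k$, then
\[
\big||\chi_i(Z_1)|-|\chi_i(Z_2)|\big|\le10k\ell\sigma_i\qquad\text{for all }i\le j.
\]
By \eqref{eq:dens}, this event has probability at most $\prod_{i\le j}(40k\ell\sigma_i)$. The term $Kn^{-6}$ can be absorbed, because $\sigma_1\cdots\sigma_j\ge1/V\ge\rho$. \qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:nogo}}\label{app:main}
It suffices to show that every subsequence has a further subsequence along which the conclusions hold. By Proposition~\ref{prop:traits}(i), we may thus assume that $q$ is constant and that $\sigma_i=n^{-\beta_i+o(1)}$ for $i\le q$. Then $V=n^{\beta+o(1)}$ with $\beta=\sum\beta_i\le1$.

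Let $j$ be the number of positive $\beta_i$. Proposition~\ref{prop:traits}(ii) gives $j\le m$. Proposition~\ref{prop:paths} then gives
\[
\Pr(L\le k)\le k^m\,n^{-\beta+o(1)},\qquad\text{uniformly in }k\ge1.
\]
In case (a), Theorem~\ref{thm:clust} forces $\beta=1$. Hence $m\ge j\ge1$, and the stated bound follows. In case (b), the last display forces $\beta\le m\lambda$, and Theorem~\ref{thm:clust} gives the bound on $\C$.

Under the hypotheses of Corollary~\ref{cor:nogo}, \textbf{A4} holds and we are in case (b) with $\lambda=0$. So $\beta=0$, and both claims follow from Theorem~\ref{thm:clust}. \qed

\subsection{Proof of Theorem~\ref{thm:re}}\label{app:re}
Here constants depend on the bounds for $\bar k$ and $\C$. After rescaling $\varphi$, we may take $\gamma=1$. Given the random effects, an edge has probability $\tau g(\varphi+\varphi')$, where $g(s)=(1+2/s^2)^{-d/2}$ is increasing.

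Let $t_2=\int\theta^2d\mu$ and $t_3=\C t_2$ be the probabilities of a given two-step path and of a given triangle. Clearly $\tau\ge\C\ge c$. With the eigenvalues of Appendix~\ref{app:clust}, $t_3\le(\sum\lambda_i^2)^{3/2}\le\rho^{3/2}$. Since $\E[\theta\mid\varphi]\ge\tau g(\varphi)$, Jensen's inequality gives
\begin{equation}\label{eq:hubs}
\E g(\varphi)^2\le t_2/\tau^2\le Kn^{-3/2}.
\end{equation}

\emph{The dimension is bounded.} In a triangle, the edge opposite a node is independent of the effect of that node. So the triangles with a node satisfying $g(\varphi)>n^{-1/4}$ contribute to $t_3$ at most
\[
3\rho\Pr\big(g(\varphi)>n^{-1/4}\big)\le K\rho\,n^{1/2}t_2=o(t_2).
\]
For the other triangles, label the nodes so that the largest effect is $\varphi_3=s$. Condition on the effects and on the edges $\{1,3\}$ and $\{2,3\}$. The coordinates of $z_1-z_2$ are then independent centred Gaussian variables. Their variance $v$ is at least the variance of a coordinate of $z_1$ given $z_2$ and $z_3$, which is $b^2/(1+b^2)$ with $b=\varphi_1+s$. Since $\varphi_1+\varphi_2\le b\le2s$, the edge $\{1,2\}$ has conditional probability
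\[
\tau\Big(1+\frac v{(\varphi_1+\varphi_2)^2}\Big)^{-d/2}\le\Big(1+\frac1{1+4s^2}\Big)^{-d/2}.
\]
If $s\le1$, this is at most $(5/6)^{d/2}$. If $s>1$, it is at most $g(s)^{1/10}\le n^{-1/40}$, because $1+1/(5s^2)\ge(1+2/s^2)^{1/10}$. Summing over the three choices of the node with the largest effect gives $\C\le3(5/6)^{d/2}+o(1)$. Hence $d$ is bounded.

\emph{All edges are short.} Let $s=n^{-1/(5d)}$. Then $g(s)^2\ge3^{-d}n^{-2/5}$, and \eqref{eq:hubs} gives $\Pr(\varphi>s)\le Kn^{-11/10}$. So with probability $1-o(1)$ all $n$ effects are at most $s$. On this event, a pair at latent distance greater than $s\ell$ is joined with probability at most $e^{-\ell^2/8}$. With probability $1-o(1)$, no such pair is joined.

In that case $L\le n^{1/(6d)}$ implies $|z_1-z_2|\le\ell\,n^{-1/(30d)}$. Since $d$ is bounded, this event has probability $o(1)$. \qed

\end{document}
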